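\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\MM}{MM}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\kl}{kl}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Exact Information Complexity of\\ Inner Product and Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
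We compute the information complexity of inner product exactly, over every finite field, in every dimension, and at every error. For uniform inputs in $\F_2^m$, output at Bob, and average error $\varepsilon\le(1-2^{-m})/2$, it equals
\[
m-h_2(2\varepsilon)-2\varepsilon\log_2(2^m-1).
\]
One noisy message from Alice is optimal among all interactive protocols. Cai and Zhu had determined this quantity to within $4.772$ bits and asked for its exact value. We also obtain exact formulas for pointwise error and for the prior-free complexity.

For the product of uniform matrices $X\in\F_q^{t\times m}$ and $Y^\T\in\F_q^{m\times s}$ with $t\le s$, the information complexity under average error equals a rate--distortion function for a rank distortion. We prove this at every error when $t=1$, and for all $t$ once $q^{tm}$ exceeds an absolute constant. The main tool is a Kraft-type inequality for the uniform layers of a distribution. It also shows that the optimal additive loss in the Shannon-to-min-entropy convolution theorem tends to zero with the number of factors, and it determines the rate.
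\end{abstract}

\section{Introduction and Main Results}

If Bob is allowed to err, can the players do better than having Alice send a noisy copy of her input? Consider binary inner product. Alice and Bob hold independent uniform $X,Y\in\F_2^m$, and Bob has to output $\IP_m(X,Y)=\sum_iX_iY_i$. They may use public and private coins. If $\Pi$ denotes the messages together with the public coins, the information cost of the protocol is $I(X;\Pi\mid Y)+I(Y;\Pi\mid X)$. Information complexity is the infimum of this cost subject to an error constraint.

Answering a question of Braverman, Garg, Pankratov, and Weinstein~\cite{BGPW}, Cai and Zhu~\cite{CZ} placed the complexity at error $\varepsilon$ between $(1-2\varepsilon)m-4.772$ and $(1-2\varepsilon)m$. They proved similar bounds for matrix multiplication, with a gap of $9.544$ bits. They left open the exact complexity at positive error, and also the optimal loss in the convolution inequality behind their lower bound.

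In their protocol a public coin decides whether Alice sends $X$. It is cheaper to keep this coin private: Alice sends $X$ with probability $1-2\varepsilon$, and a uniform vector otherwise. This saves about $h_2(2\varepsilon)$ further bits, where $h_2$ is the binary entropy. We show that, under pointwise error, nothing more can be saved with any number of rounds. The corresponding statement holds for average error and, in all sufficiently large instances, for matrix multiplication.

\subsection{Main results}

\paragraph{Shannon-to-min-entropy conversion.}
Write $H_\infty(P)=-\log_2\|P\|_\infty$.

\begin{theorem}[Convolution bound with optimal loss]\label{thm:conv}
Let $Q_1,\dots,Q_k$ be distributions on a discrete group, each supported on at most $n$ points, with average Shannon entropy $\overline H$ bits. Then
\[
\|Q_1*\cdots*Q_k\|_\infty\le(2+ne^{-k})\,2^{-\overline H}.
\]
Let $c(k)$ be the supremum of $\overline H-H_\infty(Q_1*\cdots*Q_k)$ over all groups and all such distributions with $n\le2e^k$. Then $c(k)\le2$, and
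\[
c(k)=(1+o(1))\,\frac{(\ln k)^2}{2k\ln2}\qquad(k\to\infty).
\]
\end{theorem}

The range $n\le 2e^k$ contains the range in which \cite[Theorem~1.1]{CZ} gives a loss of $4.772$ bits.

\paragraph{Matrix multiplication.}
Let $q$ be a prime power, $m\ge1$, and $1\le t\le s$. Alice holds a uniform $X\in\F_q^{t\times m}$, Bob holds an independent uniform $Y\in\F_q^{s\times m}$, and Bob has to output $\MM(X,Y)=XY^\T$. He may compute the output from his input, his coins, and the transcript. We write $\IC^{\rm av}$ for the complexity when the error averaged over the inputs is at most $\varepsilon$. We write $\IC^{\rm pw}$ when the error is at most $\varepsilon$ on every input pair.

Suppose Alice sends $X+E$ for private noise $E\in\F_q^{t\times m}$, and Bob outputs $(X+E)Y^\T$. The average error is $\E[1-q^{-s\rank E}]$, and the cost is $tm\log_2q-H(E)$. The best protocol of this form therefore costs
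\[
R(\varepsilon)=tm\log_2q-\max\bigl\{H(E):\ \E[1-q^{-s\rank E}]\le\varepsilon\bigr\}.
\]

\begin{theorem}[Exact information complexity]\label{thm:exact}
There is an absolute constant $N_0$ such that, if $t=1$ or $q^{tm}\ge N_0$, then
\[
\IC^{\rm av}(\MM,\varepsilon)=R(\varepsilon)\qquad\text{for all }\varepsilon\in[0,1].
\]
\end{theorem}

We do not compute $N_0$, and we do not settle the finitely many triples $(q,t,m)$ with $t\ge2$ and $q^{tm}<N_0$. The next theorem covers all parameters and both error conventions.

\begin{theorem}[Second-order term]\label{thm:second}
Let $\alpha=(1-\varepsilon/(1-q^{-ts}))^+$. Then
\[
\alpha tm\log_2q-4\le\IC^{\rm av}(\MM,\varepsilon)\le\IC^{\rm pw}(\MM,\varepsilon)\le\alpha tm\log_2q.
\]
Both complexities equal $\alpha tm\log_2q-h_2(\alpha)+o(1)$ as $q^{tm}\to\infty$, uniformly in $q,t,s,m$, and $\varepsilon$.
\end{theorem}

\paragraph{Inner product.}
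Put $r_N(\beta)=\log_2N-h_2(\beta)-\beta\log_2(N-1)$ for $0\le\beta\le1-1/N$, and $r_N(\beta)=0$ for larger $\beta$. The prior-free complexity $\IC(f,\varepsilon)$ is the maximum, over input distributions, of the complexity under pointwise error. The output is again at Bob.

\begin{corollary}[Inner product]\label{cor:ip}
For inner product on $\F_q^m$, with $N=q^m$ and $\beta=q\varepsilon/(q-1)$,
\[
\IC^{\rm av}(\IP_m,\varepsilon)=r_N(\beta),\qquad
\IC^{\rm pw}(\IP_m,\varepsilon)=\IC(\IP_m,\varepsilon)=r_N\bigl((1-1/N)\beta\bigr).
\]
\end{corollary}

\subsection{Related work}

The closest work is that of Cai and Zhu~\cite{CZ}. From it we take the decomposition into uniform layers, the Poisson representation of an exponential moment, and the treatment of matrices by random linear tests and Shearer's inequality. Their layer argument rounds sizes to powers of two and uses an entropy inequality on a cycle, and both steps lose constants. Lemma~\ref{lem:kraft} replaces these steps.

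Dagan, Filmus, Hatami, and Li~\cite{DFHL} showed that small error $\varepsilon$ saves $\Omega(h_2(\varepsilon))$ bits whenever the zero-error complexity is positive. Sherstov~\cite[Appendix~C]{She} obtains a linear lower bound for inner product by truncating posteriors and applying a spectral estimate. We use a similar truncation in Section~\ref{sec:bias}.

The function $r_N$ is the classical rate--distortion function of a uniform source under Hamming distortion~\cite{CT}. Ma and Ishwar~\cite{MI1,MI2} characterized the usefulness of further messages by a concavity property, and showed that interaction can beat the one-message rate--distortion function. The supporting affine function in Lemma~\ref{lem:reduction} is in the spirit of their criterion. Our passage from layers to Fourier coefficients uses the $L^1$--$L^2$ splitting of Jodeit and Torchinsky~\cite{JT}. The construction of a subgroup in Section~\ref{sec:exact} is a standard small-doubling argument; compare Fournier~\cite{Fou}.

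\subsection{Organization}

Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:layers} proves the layer inequality and Theorem~\ref{thm:conv}. Section~\ref{sec:fourier} gives its Fourier form, and Section~\ref{sec:ic} proves the results on information complexity. One elementary inequality is proved in the appendix.

\section{Technical Overview}\label{sec:overview}

\paragraph{From protocols to a partition function.}
Given a transcript, the inputs are independent. Optimizing Alice's posterior leaves a partition function $Z(Q)$ that depends only on Bob's posterior $Q$. We want to show that Bob gains nothing by moving $Q$ away from the uniform distribution $U$. This is false for individual transcripts, since Bob profits from announcing that $Y=0$. However, his posteriors average to $U$. It therefore suffices to bound $\ln Z(Q)-D(Q\|U)$ by its tangent plane at $U$.

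\paragraph{A Kraft inequality for layers.}
Consider a mixture of a point mass of weight $\theta$ with the uniform distribution on $M$ points. It has $M-1$ nontrivial Fourier coefficients, all equal to $\theta$. Given a general $Q$, charge a coefficient of size $\theta$ the amount $1/(M-1)$, where $M$ is chosen so that this mixture has the same divergence as $Q$. We prove that the total charge is at most one, with the coefficients replaced by a profile built from the layers of $Q$. The profile dominates the true coefficients, and the tangent-plane bound for $t=1$ follows.

\paragraph{Matrices.}
For $t\ge2$ we study a hypothetical maximizer that violates the tangent-plane bound. A perturbation estimate keeps it away from $U$. A stability form of Theorem~\ref{thm:second} then forces the error to be small and the two posteriors to be nearly uniform on orthogonal subspaces. Such a pair gains at most two thirds of what Alice's noisy message gains, unless Bob's subspace is zero. The tangent term excludes that last case.

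\section{Preliminaries}\label{sec:prelim}

From now on information is measured in nats. We write $h$ for binary entropy, $\kl$ for binary divergence, and $e_2(u)=e^u-1-u$. The letter $U$ denotes the uniform distribution on the space at hand. We abbreviate $D(Q\|U)$ to $D(Q)$, and use the same notation for random variables. We use the following standard facts.
\begin{itemize}
\item Gibbs' principle: $H(P)+\E_Pf\le\ln\sum_xe^{f(x)}$, with equality exactly when $P\propto e^f$.
\item Pinsker's inequality: $\|Q-U\|_1\le\sqrt{2D(Q)}$. In particular $|Q(S)-U(S)|\le\sqrt{D(Q)}$ for all $S$.
\item The bound $\E_Q\ln^+(Q/U)\le D(Q)+1$.
\end{itemize}

For matrix multiplication, put $V=\F_q^m$ and regard $X\in V^t$ and $Y\in V^s$ as tuples of rows. Set
\[
\ell=m\ln q,\qquad N=q^{tm},\qquad L=\ln N=t\ell.
\]
Let $\langle\cdot,\cdot\rangle$ be the entrywise inner product, and fix a nontrivial additive character $\psi$ of $\F_q$. If two subprobability measures on $V^t$ satisfy $P'\le e^uU$ and $Q'\le e^vU$, then Parseval's identity gives Lindsey's bound
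\begin{equation}\label{eq:lindsey}
\Bigl|\sum_{x,y}P'(x)Q'(y)\psi(\langle x,y\rangle)\Bigr|\le\sqrt N\,\|P'\|_2\|Q'\|_2\le e^{(u+v-L)/2}.
\end{equation}

We quote two results from \cite{CZ}.
\begin{itemize}
\item[(A)] \cite[Lemmas~6.1 and~E.1]{CZ}. Under independent uniform inputs, the posterior given a transcript $\pi$ is a product $P_\pi\times Q_\pi$, and the information cost equals $\E[D(P_\Pi)+D(Q_\Pi)]$. Without increasing the average error, Bob's output can be taken to be a function of $Y$ and $\Pi$.
\item[(B)] \cite[Theorem~6.2]{CZ}. If $X\in V^t$ is random and $A$ is a uniform $d\times t$ matrix of rank $d$, then $\E_AD(AX)\le\frac dtD(X)$.
\end{itemize}

\section{An Entropy Inequality for Uniform Layers}\label{sec:layers}

\subsection{The layer profile}

In this section and the next, $N$ is an arbitrary positive integer. Let $Q$ be a distribution on $N$ points with probabilities $p_1\ge\dots\ge p_N$, and set $p_{N+1}=0$. For $1\le j\le N$, the $j$th \emph{layer} is the uniform distribution on the first $j$ points. Then $Q$ is the mixture of its layers with weights $w_j=j(p_j-p_{j+1})$. Define the \emph{profile} of $Q$ by
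\[
F(v)=\sum_{j<N/v}w_j,\qquad v\ge1.
\]
For $0\le\theta<1$ and $z>0$, let
\[
\Phi(\theta,z)=\kl\Bigl(\frac{\theta+z}{1+z}\Bigm\|\frac z{1+z}\Bigr)
=\frac{(\theta+z)\ln(1+\theta/z)+(1-\theta)\ln(1-\theta)}{1+z}.
\]
When $M=1+1/z$ is an integer, this is the divergence of $\theta\delta_0+(1-\theta)U$ on $M$ points. Since $\Phi_{\theta\theta}=1/((\theta+z)(1-\theta))$, Taylor's formula gives
\begin{equation}\label{eq:Phi}
\Phi(\theta,z)=\int_0^1\frac{(1-u)\theta^2}{(u\theta+z)(1-u\theta)}\,du.
\end{equation}
Thus, for $\theta>0$, the function $\Phi(\theta,\cdot)$ decreases strictly from $\infty$ to $0$. Also $\Phi(\theta,z)\le\ln(1+1/z)\le1/z$.

\begin{lemma}[Kraft inequality for layers]\label{lem:kraft}
Suppose $Q$ has full support and $D=D(Q)>0$. On the interval $[1,v_*)$ where $F>0$, define $\omega(v)$ by $\Phi(F(v),\omega(v))=D$. Then $\int_1^{v_*}\omega\le1$.
\end{lemma}

\begin{proof}
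We prove that every positive step function $\omega$ on $[1,v_*)$ with integral one satisfies
\begin{equation}\label{eq:B}
\int_1^{v_*}\omega\,\Phi(F,\omega)\le D.
\end{equation}
If the function in the lemma had integral $c>1$, then $\omega/c$ would violate \eqref{eq:B}.

Put $g(\theta)=\theta+(1-\theta)\ln(1-\theta)$ and $\Theta(\theta,z)=z\Phi(\theta,z)-g(\theta)$. From \eqref{eq:Phi} and $g''=1/(1-\theta)$,
\[
\Theta(\theta,z)=-\int_0^1\frac{u(1-u)\theta^3}{(u\theta+z)(1-u\theta)}\,du.
\]
For $x\ge0$ and $y,y'>0$, the function $x^3/(yy')=\sup_{c,c'>0}[3(cc')^{1/3}x-cy-c'y']$ is jointly convex. Hence $\Theta$ is concave. Differentiating $\Phi$ gives
\begin{gather*}
(\theta+z)\Phi_\theta-\Phi=-\ln(1-\theta),\qquad
(1-\theta)\Phi_\theta+\Phi=\ln(1+\theta/z),\\
\Phi+(1+z)\Phi_z=\ln(1+\theta/z)-\theta/z.
\end{gather*}
By these identities, the tangent plane of $\Theta$ at $(\theta,z)$ is
\[
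T_{\theta,z}(\theta',z')=(\theta'+z'-1)\Phi+(1-\theta')\theta\Phi_\theta+(1+z')z\Phi_z,
\]
where $\Phi$ and its derivatives are evaluated at $(\theta,z)$. Concavity gives $\Theta\le T_{\theta,z}$.

Let $f(u)=Np_{\lceil Nu\rceil}$ on $(0,1]$, so that $D=\int f\ln f$. For $1\le v\le u<v_*$, define
\[
a=\int_0^{1/v}f,\qquad \mu=\int_v^{v_*}\omega,\qquad
\theta_u=\frac{F(u)}a,\qquad z_u=\frac{v\,\omega(u)}\mu.
\]
All four quantities depend on $v$. The layer decomposition gives $a=F(v)+f(1/v)/v$, so $\theta_u<1$. Let $\E_v$ denote the average over $u\in[v,v_*)$ with density $\omega(u)/\mu$, and set
\[
\Delta(v)=\int_0^{1/v}f\ln f-a\ln(av)-a\,\E_v\Phi(\theta_u,z_u).
\]
This function is continuous and piecewise smooth, and $\Delta(1)$ is the right side of \eqref{eq:B} minus the left side. The first two terms of $\Delta$ have a nonnegative sum by Jensen's inequality. Moreover $\E_v\Phi\le\E_v(1/z_u)=(v_*-v)/v$. Thus $\liminf_{v\uparrow v_*}\Delta(v)\ge0$.

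Let a dot denote $v\,d/dv$ with $u$ fixed. Away from the breakpoints,
\[
\dot a=-(1-\theta_v)a,\quad \dot\mu=-z_v\mu,\quad
\dot\theta_u=(1-\theta_v)\theta_u,\quad \dot z_u=(1+z_v)z_u.
\]
The first two terms of $\Delta$ together have derivative $-ag(\theta_v)$. The derivative of $a\,\E_v\Phi$ is
\[
-az_v\Phi(\theta_v,z_v)+a\,\E_vT_{\theta_u,z_u}(\theta_v,z_v),
\]
where the first term comes from the moving endpoint. Therefore
\[
\dot\Delta=a\bigl[\Theta(\theta_v,z_v)-\E_vT_{\theta_u,z_u}(\theta_v,z_v)\bigr]\le0,
\]
and so $\Delta(1)\ge0$.
\end{proof}

\begin{lemma}[Pointwise bounds]\label{lem:pointwise}
For $\lambda\ge0$ and $\Phi=\Phi(\theta,z)$,
\[
e^{\lambda\theta}\le e^\Phi(1+ze^\lambda),\qquad
e_2(\lambda\theta)\le(e^\Phi-1)\bigl(1+z(e^\lambda-\lambda)\bigr).
\]
\end{lemma}

The first bound follows from $\kl(a\|b)\ge\lambda a-\ln(1-b+be^\lambda)$. The second is proved in Appendix~\ref{sec:app}. Apply both with $z=\omega(v)$ where $F>0$, and integrate using Lemma~\ref{lem:kraft}. The assumptions of full support and $D>0$ can be removed by continuity, and we obtain the following.

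\begin{corollary}[Profile bounds]\label{cor:profile}
For every distribution on $N$ points with divergence $D$, and every $\lambda\ge0$,
\begin{align}
\int_1^Ne^{\lambda F}&\le e^D(N-1+e^\lambda),\label{eq:prof1}\\
\int_1^Ne_2(\lambda F)&\le(e^D-1)(N-1+e^\lambda-\lambda).\label{eq:prof2}
\end{align}
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:conv}}

\begin{proof}
Regard each $Q_i$ as a distribution on $n$ points, with profile $F_i$. The average $F$ of the $F_i$ is the profile of the average of the sorted probability vectors. By concavity of entropy, this average has divergence $D\le\ln n-\overline H$.

Select independently one layer of each $Q_i$, of size $J_i$. The convolution of the selected layers is bounded by $1/\max_iJ_i$. Hence
\[
n\|Q_1*\cdots*Q_k\|_\infty\le\E\frac n{\max_iJ_i}=1+\int_1^n\prod_iF_i\le1+\int_1^nF^k.
\]
Since $F^k\le e^{k(F-1)}$, inequality \eqref{eq:prof1} bounds this by $e^D(2+ne^{-k})$. This proves the first assertion and $c(k)\le2$.

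For large $k$, let $C_k=\sup_{u>0}u^k/e_2(u)$. For $u\le k/4$ the ratio is at most $2(k/4)^{k-2}$. For $u\ge k/4$ we have $e_2(u)\ge(1-o(1/k))e^u$. Thus $C_k\le(1+o(1/k))(k/e)^k$. Take $\lambda=k+\ln k$. For $n\le2e^k$, inequality \eqref{eq:prof2} gives $\int F^k\le C(e^D-1)$, where
\[
C=C_k\lambda^{-k}(2+k)e^k\le\exp\Bigl(\frac{(\ln k)^2}{2k}+O(1/k)\Bigr).
\]
Since $1+C(e^D-1)\le\max\{1,C\}e^D$, the asymptotic upper bound follows.

For the lower bound, let every $Q_i$ be $Q=(1-p)\delta_0+pU$ on $\mathbb Z_n$, with $n=\lfloor e^k\rfloor$ and $p=(\ln k)/k$. This family also appears in \cite[Appendix~C]{CZ}. We have $Q^{*k}(0)\ge(1-p)^k$ and $H(Q)=pk+h(p)-o(1/k)$. The loss is therefore at least
\[
k\ln(1-p)+pk+h(p)-o(1/k)=(1+o(1))\frac{(\ln k)^2}{2k}
\]
nats.
\end{proof}

\section{Inner-Product Prediction}\label{sec:fourier}

Let $G$ be an abelian group of order $N$. For a character $\chi$, write $\widehat Q(\chi)=\E_Q\chi$.

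\begin{theorem}[Fourier bound]\label{thm:fourier}
For every distribution $Q$ on $G$ and every $\lambda\ge0$,
\[
\sum_{\chi\ne1}e_2\bigl(\lambda|\widehat Q(\chi)|\bigr)\le\int_1^Ne_2(\lambda F)\le(e^{D(Q)}-1)(N-1+e^\lambda-\lambda).
\]
\end{theorem}

\begin{proof}
Given $0\le\tau<1$, remove total weight $\tau$ from the layers of $Q$, starting with the smallest layer. Call the remaining measure $Q'$ and its layer weights $w'_j$. Its profile is $(F-\tau)^+$, and $|\widehat Q|\le\tau+|\widehat{Q'}|$. By Parseval's identity and the nesting of the layers,
\[
\sum_{\chi\ne1}\bigl((|\widehat Q(\chi)|-\tau)^+\bigr)^2
\le\sum_{j,k}w'_jw'_k\Bigl(\frac N{\max\{j,k\}}-1\Bigr)
=\int_1^N\bigl((F-\tau)^+\bigr)^2.
\]
For $0\le\theta\le1$ we have
\[
e_2(\lambda\theta)=\frac{\lambda^2}2\theta^2+\frac{\lambda^3}2\int_0^1e^{\lambda\tau}\bigl((\theta-\tau)^+\bigr)^2d\tau.
\]
This gives the first inequality. The second is \eqref{eq:prof2}.
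\end{proof}

For matrices we need a prediction bound whose loss vanishes at both ends of the range.

\begin{corollary}[Prediction bound]\label{cor:predict}
Let $X\in G$ and a random character $\chi$ be independent, and let $\theta=(\Re\E\chi(X))^+$. Then
\[
D(X)+D(\chi)\ge\theta\ln N-2h(\theta).
\]
\end{corollary}

\begin{proof}
Let $Q$ be the law of $X$, and put $D=D(Q)$. We claim that for $\lambda\ge0$,
\[
\Sigma:=\sum_\chi e^{\lambda\Re\widehat Q(\chi)}\le e^D\bigl(\sqrt N+e^{\lambda/2}\bigr)^2.
\]
First, $\sum_{\chi\ne1}\widehat Q(\chi)=NQ(0)-1\le Np_1-1=\int_1^NF$. With Theorem~\ref{thm:fourier} and \eqref{eq:prof1}, this gives
\[
\Sigma\le e^\lambda+\int_1^Ne^{\lambda F}\le e^D(N+2e^\lambda),
\]
which proves the claim when $e^\lambda\le N$. Otherwise, let $S\le(e^D-1)(N+e^\lambda)$ be the sum in Theorem~\ref{thm:fourier}. By Cauchy--Schwarz, $\lambda\sum_{\chi\ne1}|\widehat Q(\chi)|\le\sqrt{2NS}\le2e^D\sqrt{Ne^\lambda}$. Hence $\Sigma\le e^\lambda+N+S+2e^D\sqrt{Ne^\lambda}$, and the claim follows again.

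Gibbs' principle now gives $\lambda\theta\le D(\chi)+D+2\ln(1+\sqrt{e^\lambda/N})$. This is trivial for $\lambda<0$, so we may optimize over all real $\lambda$.
\end{proof}

\section{Information Complexity}\label{sec:bilinear}\label{sec:ic}

\subsection{From protocols to a partition function}

For distributions $P$ on $V^t$ and $Q$ on $V^s$, define
\[
\|x\|_Q=\Pr_{Y\sim Q}[xY^\T\ne0],\qquad
\|y\|_P=\Pr_{X\sim P}[Xy^\T\ne0],\qquad
\err(P,Q)=\E_P\|X\|_Q.
\]
In particular $\|x\|_U=1-q^{-s\rank x}$. For $\Lambda\ge0$, put
\[
Z(Q)=\sum_{x\in V^t}e^{-\Lambda\|x\|_Q},\qquad Z=Z(U),\qquad
P^*(x)=\frac{e^{-\Lambda\|x\|_U}}Z,\qquad \Lambda'=\Lambda(1-q^{-ts}).
\]

\begin{lemma}[Reduction]\label{lem:reduction}
Suppose that $a$ is affine, $a(U)=0$, and $\ln Z(Q)\le c+D(Q)+a(Q)$ for all $Q$. Then $\IC^{\rm av}(\MM,\varepsilon)\ge L-c-\Lambda\varepsilon$. Consequently, $\IC^{\rm av}(\MM,\varepsilon)=R(\varepsilon)$ for all $\varepsilon$ if, for every $\Lambda\ge0$, there is such an $a$ with
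\begin{equation}\label{eq:key}
\ln Z(Q)\le\ln Z+D(Q)+a(Q)\qquad\text{for all }Q.
\end{equation}
\end{lemma}

\begin{proof}
Fix a transcript with posteriors $P,Q$, decoder $z(Y)$, and conditional error $\eta$. Let $Y_1,\dots,Y_K$ be independent samples from $Q$, where $K$ is Poisson with mean $\Lambda$. Gibbs' principle gives
\[
e^{H(P)-\Lambda\eta}\le\sum_xe^{-\Lambda\Pr[xY^\T\ne z(Y)]}
=\E\,\#\{x:xY_i^\T=z(Y_i)\text{ for all }i\le K\}.
\]
A linear system has at most as many solutions as its homogeneous version, so the right side is at most $Z(Q)$. Hence $D(P)+D(Q)\ge L-c-\Lambda\eta-a(Q)$. Average over transcripts using (A). The last term disappears because $\E Q_\Pi=U$.

As $\Lambda$ runs from $0$ to $\infty$, the error $\E_{P^*}\|E\|_U$ passes continuously from the error $\varepsilon_0$ of uniform noise to $0$. When it equals $\varepsilon$, we have $L-\ln Z-\Lambda\varepsilon=L-H(P^*)\ge R(\varepsilon)$. For $\varepsilon=0$, let $\Lambda\to\infty$. For $\varepsilon\ge\varepsilon_0$ we have $R(\varepsilon)=0$.
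\end{proof}

Throughout this section $\Gamma$ is a uniform nonzero matrix in $\F_q^{t\times s}$, called a \emph{test}. Character orthogonality gives
\begin{equation}\label{eq:tests}
\1[xy^\T\ne0]=(1-q^{-ts})\bigl(1-\Re\E_\Gamma\psi(\langle x,\Gamma y\rangle)\bigr).
\end{equation}

\subsection{Inner product}

\begin{proof}[Proof of Theorem~\ref{thm:exact} for $t=1$]
Let $Q_\Gamma$ be the law of $\Gamma Y\in V$, and put $D=D(Q)$. Data processing gives $D(Q_\Gamma)\le D$. By \eqref{eq:tests}, $\Lambda\|x\|_Q=\lambda(1-\vartheta_x)$, where $\lambda=\Lambda'$ and $\vartheta_x=\E_\Gamma\Re\widehat{Q_\Gamma}(x)$. Put
\[
M=e^\lambda Z=e^\lambda+N-1,\qquad
a=a(Q)=\frac\lambda M\sum_{x\ne0}\vartheta_x=\frac\lambda M\bigl(N\,\E_\Gamma Q_\Gamma(0)-1\bigr).
\]
This function is affine, vanishes at $U$, and satisfies $M(1+a)\ge M-\lambda$. By convexity of $e_2$ and Theorem~\ref{thm:fourier},
\begin{align*}
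e^\lambda Z(Q)&=M(1+a)+\sum_{x\ne0}e_2(\lambda\vartheta_x)\\
&\le M(1+a)+(e^D-1)(M-\lambda)\le M(1+a)e^D\le Me^{D+a}.
\end{align*}
This is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ip}]
For $t=s=1$, the constraint defining $R$ is $\Pr[E\ne0]\le\beta$. The maximal entropy is attained by noise that is uniform on the nonzero vectors given $E\ne0$, so $R(\varepsilon)=r_N(\beta)$.

A protocol with pointwise error $\varepsilon$ can be changed to output $0$ when $Y=0$. Its average error is then at most $(1-1/N)\varepsilon$. This proves the remaining lower bounds.

For the upper bounds we may assume $\beta\le1$. Let $E$ be zero with probability $1-\beta$ and uniform otherwise. The error on every input is at most $\beta(1-1/q)=\varepsilon$. Under any prior, the cost is
\[
H(X+E\mid Y)-H(E)\le L-H(E),
\]
which is $r_N((1-1/N)\beta)$ bits.
\end{proof}

\subsection{The second-order term for matrices}\label{sec:bias}

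Let $d=\rank\Gamma$. Counting kernel vectors as in \cite[Appendix~F]{CZ} gives $\E q^{t-d}\le1+(q^t-1)q^{-s}\le2$. Since $t/d\le1+(t-d)$, it follows that
\[
\E(t/d)\le2,\qquad \E(t/d)^2\le5.
\]
Also $\Pr[d=t]\ge\prod_{i\ge1}(1-2^{-i})>1/4$. Given $d$, we may write $\Gamma=A^\T B$, where $A$ and $B$ are independent uniform matrices of rank $d$ and of sizes $d\times t$ and $d\times s$. Then $\langle x,\Gamma y\rangle=\langle Ax,By\rangle$.

For independent $X\sim P$ and $Y\sim Q$, define
\[
\cD=D(P)+D(Q),\qquad b_\Gamma=\bigl(\Re\E\psi(\langle X,\Gamma Y\rangle)\bigr)^+,\qquad b=\E_\Gamma b_\Gamma,
\]
and define the \emph{slack} $\cS=\cD-bL+h(b)$. By \eqref{eq:tests}, $\Lambda\err(P,Q)\ge\Lambda'(1-b)$. Apply Corollary~\ref{cor:predict} to $AX$ and $BY$, multiply by $t/d$, and use (B). This gives
\begin{equation}\label{eq:rankd}
L\,\E[b_\Gamma\mid d]\le\cD+\frac{2t}d\,\E[h(b_\Gamma)\mid d].
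\end{equation}
By Cauchy--Schwarz and concavity of $h$, the last term has mean at most $\min\{4\ln2,5\sqrt{h(b)}\}$. Thus
\begin{equation}\label{eq:basic}
\cD\ge bL-\min\bigl\{4\ln2,\,5\sqrt{h(b)}\bigr\}.
\end{equation}

We will often split the inputs by a label $\mathsf A$ depending on $X$ and a label $\mathsf B$ depending on $Y$. Conditioning on a value $c$ of the pair of labels gives a product distribution, which we call a \emph{cell}. Its parameters $\cD_c$ and $b_c$ satisfy
\begin{equation}\label{eq:cells}
\E\cD_c=\cD+H(\mathsf A)+H(\mathsf B),\qquad \E b_c\ge b.
\end{equation}

All limits below are taken along sequences with $L\to\infty$, in which $q,t,s,m$ may vary arbitrarily. We pass to subsequences freely.

\begin{proposition}[Asymptotic bound and stability]\label{prop:stable}
We have $\cS\ge-o(1)$. Moreover, suppose that $\cS\to0$ and $b\to b_*<1$. Then, along a subsequence, there are sets $T\subseteq V^t$ with $P(T)\ge1-b_*-o(1)$ and $D(P(\cdot\mid T))\to0$.
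\end{proposition}

\begin{proof}
We may assume that $b\to b_*$ and $\cD\le bL+1$. If $b_*=1$, then \eqref{eq:basic} proves the assertion, so let $b_*<1$. By \eqref{eq:basic}, $\cD=bL+O(1)$. Use \eqref{eq:rankd} for $d<t$, together with $\Pr[d=t]>1/4$. It follows that some test $\Gamma$ of rank $t$ has $Lb_\Gamma\ge\cD-O(1)$.

Let $i$ and $j$ be the positive parts of the logarithms of the densities of $X$ and $\Gamma Y$ relative to $U$, evaluated at $X$ and $\Gamma Y$. They are independent, lie in $[0,L]$, and satisfy $\E(i+j)\le\cD+2$. Apply \eqref{eq:lindsey} to each rectangle $\{i\le L-\sqrt L-k\}\times\{\lfloor j\rfloor=k\}$ and sum over $k$. We obtain
\[
b_\Gamma\le\Pr[i+j>L-\sqrt L]+(L+1)e^{(1-\sqrt L)/2}.
\]
Hence $(i+j)/L$ converges in law to a Bernoulli variable with mean $b_*$. Pass to a subsequence along which $i/L$ and $j/L$ converge in law. The limits are independent, and both have an atom at $0$. Thus both are supported on $\{0,1\}$, and one of them is identically zero.

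Take the labels $\mathsf A=\1[i>L/4]$ and $\mathsf B=\1[j>L/4]$. Then $H(\mathsf A)+H(\mathsf B)\to h(b_*)$, and the cell $00$ has probability $1-b_*+o(1)$. The other cells satisfy
\[
\E[\cD_c;\,c\ne00]\ge\E[i;\,\mathsf A=1]+\E[j;\,\mathsf B=1]=b_*L-o(L).
\]
By \eqref{eq:cells}, $\cD_{00}=o(L)$, and then $b_{00}\to0$ by \eqref{eq:basic}. Since $\E b_c\ge b$, we also get $\E[1-b_c;\,c\ne00]\to0$. Therefore $\E\sqrt{h(b_c)}\to0$, and the losses in \eqref{eq:basic} average to $o(1)$ over the cells.

We can gain more in the cell $00$. Let $P_0,Q_0$ be its marginals, so that $P_0\le O(e^{L/4})U$. Take any test $\Gamma'$ of rank $t$. Let $\mathcal B$ be the event that the density of $\Gamma'Y$ under $Q_0$ exceeds $e^{L/4}$. Its probability is $\beta\le4(D(Q_0)+1)/L=o(1)$. By \eqref{eq:lindsey}, the complement of $\mathcal B$ contributes $O(e^{-L/4})$ to the bias $b_{\Gamma'}$ of this cell. On $\mathcal B$, use Corollary~\ref{cor:predict} and the bound $\beta D(Q_0(\cdot\mid\mathcal B))\le D(Q_0)+h(\beta)$. Together these give
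\[
Lb_{\Gamma'}\le\beta D(P_0)+D(Q_0)+o(1),
\]
uniformly in $\Gamma'$. Combining this with \eqref{eq:rankd} for $d<t$ yields $\cD_{00}\ge Lb_{00}+\frac15D(P_0)-o(1)$.

Finally, average over the cells and use \eqref{eq:cells}:
\[
\cS\ge\tfrac15\bigl(1-b_*-o(1)\bigr)D(P_0)-o(1).
\]
Both assertions follow, with $T=\{\mathsf A=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Given $Q$, let $P(x)\propto e^{-\Lambda\|x\|_Q}$. Then $\ln Z(Q)-D(Q)=L-\cD-\Lambda\err(P,Q)$. By \eqref{eq:basic},
\begin{equation}\label{eq:four}
\ln Z(Q)-D(Q)\le4\ln2\qquad\text{when }\Lambda'=L.
\end{equation}
Lemma~\ref{lem:reduction} with $a=0$ gives the explicit lower bound.

For general $\Lambda$, put $\tilde p=1/(1+Ne^{-\Lambda'})$. The same identity can be written as
\begin{equation}\label{eq:gap}
\ln Z(Q)-D(Q)=\ln(1+Ne^{-\Lambda'})-\kl(b\|\tilde p)-\cS-\bigl(\Lambda\err(P,Q)-\Lambda'(1-b)\bigr).
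\end{equation}
By Proposition~\ref{prop:stable}, this is at most $\ln(1+Ne^{-\Lambda'})+o(1)$, uniformly. Apply Lemma~\ref{lem:reduction} with $\Lambda'=L+\ln(\alpha/(1-\alpha))$. The resulting lower bound is $\alpha L-h(\alpha)-o(1)$. If this $\Lambda'$ is negative or $\alpha=0$, the bound is trivial. For $\alpha=1$, let $\Lambda\to\infty$.

For the upper bounds, let $E$ have law $\alpha\delta_0+(1-\alpha)U$. The pointwise error is at most $(1-\alpha)(1-q^{-ts})\le\varepsilon$. The cost is $\kl(\alpha+(1-\alpha)/N\,\|\,1/N)$. This is at most $\alpha L$ by convexity, and it equals $\alpha L-h(\alpha)+O(L/N)$.
\end{proof}

\subsection{Perturbations of the uniform distribution}

Put $\delta(x)=\|x\|_U-\|x\|_Q$ and $D=D(Q)$. Then $\delta(0)=0$ and $|\delta|\le\sqrt D$.

\begin{lemma}[Perturbation bounds]\label{lem:local}
Let $L\to\infty$, and let $\nu$ be a distribution on $V^t$ with $\nu(x)\le2e^{2\ell/3}/N$ for all $x\ne0$.
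\begin{itemize}
\item[(i)] If $\nu(S)\to0$, then $\E_\nu[L|\delta|;\,S]=o(D+1)$.
\item[(ii)] If $D\to0$, then $\E_\nu e_2(CL|\delta|)=o(D)$ for every constant $C>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Gamma=A^\T B$, and let $1+f$ be the density of $BY$ relative to $U$. Normalize Fourier transforms by $U$. By \eqref{eq:tests},
\[
|\delta(x)|\le\E_{A,B}\bigl[|\widehat f(Ax)|\,\1[Ax\ne0]\bigr].
\]
Split $f=f'+f''$, where $f''=f\,\1[f>e^{d\ell/6}]$. The divergence $D(BY)\le D$ is the $U$-mean of $(1+f)\ln(1+f)-f$. This integrand is at least $\frac12f\ln(1+f)\ge f^2/(2+f)$ for $f\ge0$, and at least $f^2/2$ for $f\le0$. Hence
\[
\E_Uf''\le\frac{12D(BY)}{d\ell},\qquad \E_U(f')^2\le3e^{d\ell/6}D,\qquad \E_U|f'|\le\sqrt{2D}.
\]
Put $\zeta(x)=d\ell\,|\widehat{f'}(Ax)|\,\1[Ax\ne0]$, so that $\zeta\le d\ell\sqrt{2D}$. Under $\nu$, each nonzero value of $Ax$ has probability at most $2e^{-d\ell/3}$. Parseval's identity therefore gives
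\[
\E_\nu\zeta^2\le6(d\ell)^2e^{-d\ell/6}D.
\]
Let $\rho$ be the law of $(A,B)$ reweighted in proportion to $t/d$. Using (B) for the contribution of $f''$, we get
\[
L|\delta(x)|\le12D+2\,\E_\rho\zeta(x).
\]
Since $\E(t/d)^2\le5$, the quantity $d\ell=Ld/t$ tends to infinity in $\rho$-probability. Thus $\E_\rho\E_\nu\zeta^2=o(D)$, which proves (i). For (ii), convexity and $e_2(u)\le u^2e^u/2$ give
\[
\E_\nu e_2(CL|\delta|)\le e_2(24CD)+48C^2D\,\E_\rho\bigl[(d\ell)^2e^{d\ell(4C\sqrt{2D}-1/6)}\bigr]=o(D).\qedhere
\]
\end{proof}

\subsection{Proof of the exact matrix bound}\label{sec:exact}

Let $t\ge2$. We prove \eqref{eq:key} for large $N$ and all $\Lambda$, with
\[
a(Q)=\Lambda\,\E_{P^*}\delta.
\]
Write $a(y)$ for its value at the point mass at $y$. Put $p=P^*(0)=1/Z$ and $\phi=Z-1$, so that $1-p=\phi/(1+\phi)$. Note that $Z(Q)/Z=\E_{P^*}e^{\Lambda\delta}$.

We first record three estimates. For $x\ne0$ we have $\frac34\le1-q^{-s}\le\|x\|_U\le1-q^{-ts}$. Therefore
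\begin{equation}\label{eq:phi}
(N-1)e^{-\Lambda'}\le\phi\le Ne^{-3\Lambda/4},\qquad \Lambda(1-p)=O(L).
\end{equation}

Next, let $\gamma=(1-q^{-s})/(1-q^{-ts})$. Since $Z\ge\max\{1,Ne^{-\Lambda'}\}\ge(Ne^{-\Lambda'})^\gamma$, every $x\ne0$ has $P^*(x)\le N^{-\gamma}$. Now $1-\gamma\le q^{-s}$ and $tq^{-s}\le1/2$. Hence $P^*(x)\le e^{\ell/2}/N$, and Lemma~\ref{lem:local} applies to $P^*$.

Finally, $a(y)\ge-\Lambda(1-p)q^{-s}$. If $m\ge s$, then $a(y)$ is a nonincreasing function of $\rank y$, has $U$-mean zero, and has oscillation at most $\Lambda(1-p)$. Since $\Pr_U[\rank Y<s]\le q^{s-m}$, we also get $a(y)\ge-\Lambda(1-p)q^{s-m}$. The better of these two factors is at most $q^{-n}$, where $n=\max\{s,m/2\}$. As $L\le2n^2\ln q$, this is $o(1/L)$. Thus, uniformly in $y$,
\begin{equation}\label{eq:alow}
a(y)\ge-\Lambda(1-p)\,o(1/L),\qquad\text{and in particular}\quad a(y)\ge-o(1).
\end{equation}

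\begin{proof}[Proof of Theorem~\ref{thm:exact} for $t\ge2$]
Suppose that \eqref{eq:key} fails along a sequence with $N\to\infty$. Choose $P,Q$ maximizing
\[
\Psi=H(P)-\Lambda\err(P,Q)-D(Q)-a(Q).
\]
Then $\Psi=\ln Z(Q)-D(Q)-a(Q)>\ln Z\ge0$. By Gibbs' principle,
\begin{equation}\label{eq:EL}
P(x)\propto e^{-\Lambda\|x\|_Q},\qquad Q(y)\propto e^{-\Lambda\|y\|_P-a(y)}.
\end{equation}

\paragraph{Step 1: $D=D(Q)$ is bounded away from zero.}
Clearly $D>0$. Suppose $D\to0$. If $\Lambda=O(L)$, Lemma~\ref{lem:local}(ii) gives $\E_{P^*}e_2(\Lambda|\delta|)=o(D)$. If $\Lambda/L\to\infty$, the same follows from \eqref{eq:phi}, because this expectation is at most $\phi\Lambda^2De^{\Lambda\sqrt D}$. In both cases
\[
Z(Q)/Z\le1+a(Q)+o(D)\le e^{a(Q)+D},
\]
a contradiction.

\paragraph{Step 2: near equality.}
By \eqref{eq:phi}, $\Psi\ge\ln(1+Ne^{-\Lambda'})-o(1)$. Compare this with \eqref{eq:gap}. The three terms subtracted there, and also $a(Q)$, are each at least $-o(1)$. Hence all four tend to zero, and $Z=(1+o(1))(1+Ne^{-\Lambda'})$. In particular $\cS\to0$, and we may assume that $b$ and $p$ have a common limit $p_*$.

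\paragraph{Step 3: $p_*<1$ is impossible.}
In this case $\Lambda=O(L)$. Since $P^*(x)\ge e^{-\Lambda'}/Z$ for all $x$, Step~2 shows that $P^*$ is within $o(1)$ of $p_*\delta_0+(1-p_*)U$ in total variation. Proposition~\ref{prop:stable} and Pinsker's inequality then give $\sum_{x\ne0}(P^*(x)-P(x))^+\to0$. Thus there is a set $S$ with $P^*(S)\to0$ such that every nonzero $x\notin S$ has $P(x)\ge(1-o(1))P^*(x)$. For these $x$,
\[
\Lambda\delta(x)=\ln\frac{P(x)}{P^*(x)}+\ln\frac{Z(Q)}Z\ge D-o(1).
\]
Lemma~\ref{lem:local}(i) controls the contribution of $S$. We obtain $a(Q)\ge(1-p_*-o(1))D-o(1)$, which contradicts Step~1 and $a(Q)\to0$.

\paragraph{Step 4: orthogonal subspaces.}
We now have $p_*=1$. Thus $\phi\to0$, $\Lambda'-L\to\infty$, $\err(P,Q)\to0$, and $\cD=bL+o(1)$.

Let $i=\ln(P/U)(X)$ and $j=\ln(Q/U)(Y)$, with medians $i_0$ and $j_0$. Use the labels $\1[i\ge i_0]$ and $\1[j\ge j_0]$. By \eqref{eq:basic} and \eqref{eq:cells}, the quantities $\cD_c-b_cL$ are bounded below and have mean $O(1)$. The cell $11$ has probability at least $1/4$, so
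\[
i_0+j_0\le\cD_{11}\le L+O(1).
\]

Let $\cH_\tau=\{x:\|x\|_Q\le\tau\}$ and $\tau_0=\sqrt{\err(P,Q)}$. Markov's inequality gives $P(\cH_{\tau_0})\ge1-\tau_0$. The set $\cH_{\tau_0}\cap\{i\le i_0\}$ therefore has probability at least $1/3$, and so $|\cH_{\tau_0}|\ge Ne^{-i_0}/3$.

For an upper bound, let $Q'$ be $Q$ conditioned on $j\le j_0$. If $x\in\cH_{1/8}$, then $\|x\|_{Q'}\le1/4$. After padding $x$ with $s-t$ zero rows, we get $\Re\widehat{Q'}(x)\ge1/2$. Since $Q'\le2e^{j_0}U$, Parseval's identity gives $|\cH_{1/8}|\le8e^{j_0}=O(|\cH_{\tau_0}|)$.

Consequently there is $\tau=5^{O(1)}\tau_0$, with $\tau\ge\tau_0$, such that $|\cH_{5\tau}|<2|\cH_\tau|$. The function $\|\cdot\|_Q$ is symmetric and subadditive. For $x\in\cH_{4\tau}$, the sets $\cH_\tau$ and $x+\cH_\tau$ both lie in $\cH_{5\tau}$, so they intersect. Hence $\cH_{4\tau}=\cH_{2\tau}$, and this set is closed under addition. It is also closed under left multiplication by $t\times t$ matrices. It therefore equals $K^t$ for a subspace $K\subseteq V$.

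Put $W=K^\perp$, $k=\dim K$, and $w=m-k$. Let
\[
\sigma_X=\Pr[X\notin K^t],\qquad \sigma_Y=\Pr[Y\notin W^s].
\]
Then $\sigma_X\le\tau_0$. For $y\notin W^s$, at least half of the $x\in K^t$ have $xy^\T\ne0$, so $\sigma_Y\le4\tau$. Thus both probabilities tend to zero.

\paragraph{Step 5: the value at the maximizer.}
Let $P_1,Q_1$ be $P,Q$ conditioned on $K^t,W^s$. Let $D_P,D_Q$ be their divergences from the uniform distributions on these subspaces. The cell $K^t\times W^s$ has $b_c=1$ and
\[
\cD_c=L+D_P+D_Q+(s-t)k\ln q.
\]
The corresponding labels have entropy $o(1)$. Hence \eqref{eq:basic} and \eqref{eq:cells} give $D_P+D_Q+(s-t)k\ln q\to0$. Step~1 excludes $k=0$. Therefore $k\ge1$ and $s=t$.

By \eqref{eq:EL}, the function $\ln P(x)+\Lambda\|x\|_Q$ is constant, so its averages under $P$ and $P_1$ agree. The same holds for $\ln Q(y)+\Lambda\|y\|_P+a(y)$ under $Q$ and $Q_1$. Adding these two identities gives
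\begin{align*}
\Psi={}&-\ln\bigl((1-\sigma_X)(1-\sigma_Y)\bigr)-D_P-D_Q-a(Q_1)\\
&+\Lambda\bigl[\err(P,Q)-\err(P_1,Q)-\err(P,Q_1)\bigr].
\end{align*}
Let $P_2,Q_2$ be $P,Q$ conditioned on the complements of the subspaces. The bracket equals
\[
\sigma_X\sigma_Y\bigl[\err(P_2,Q_2)-\err(P_1,Q_2)-\err(P_2,Q_1)\bigr],
\]
and is zero if either complement is empty. By Pinsker's inequality, each of the last two errors is at least $\frac34-o(1)$. The bracket is therefore nonpositive, and
\begin{equation}\label{eq:value}
0<\Psi\le(1+o(1))(\sigma_X+\sigma_Y)-D_P-D_Q-a(Q_1).
\end{equation}
With \eqref{eq:alow}, this shows that $a(Q_1)\to0$.

\paragraph{Step 6: the mass outside the subspaces.}
Let $\phi_n$ denote $\phi$ for the problem in dimension $n$ with the same $\Lambda$. Thus $\phi_m=\phi$ and $\phi_0=0$. The number of $t\times n$ matrices of rank $r$ is $\prod_{i<r}(q^n-q^i)$ times a factor independent of $n$. Also, \eqref{eq:four} gives $\phi_n\le16$ when $\Lambda'=tn\ln q$. Using $\|x\|_U\ge3/4$ for larger $\Lambda$, we obtain, for $n\le m$,
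\begin{equation}\label{eq:phin}
\phi_n\le\frac{q^n-1}{q^m-1}\,\phi,\qquad \phi_n\le16\,e^{-\frac34(\Lambda'-tn\ln q)}.
\end{equation}

We use \eqref{eq:EL} to compare the mass outside $K^t$ with the mass inside. We have $\|x\|_Q\le\sigma_Y$ on $K^t$, and $\|x\|_Q\ge\|x\|_{Q_1}-\sigma_Y$ everywhere. Hence
\begin{equation}\label{eq:sx}
\sigma_X\le e^{2\Lambda\sigma_Y}\sum_{0\ne\bar x\in(V/K)^t}e^{-\Lambda\|\bar x\|_{Q_1}}
=e^{2\Lambda\sigma_Y}\,\phi_w\,\E_\nu e^{\Lambda\delta_1}.
\end{equation}
Here $\nu$ is $P^*$ in dimension $w$ conditioned to be nonzero, and $\delta_1$ is the function $\delta$ for $Q_1$ in that dimension. In particular $|\delta_1|\le\sqrt{D_Q}$. If $w=0$, both sides of \eqref{eq:sx} are zero.

The same bound holds for $\sigma_Y$, with the players exchanged and an additional factor $1+o(1)$. Indeed, $a(y)\ge-o(1)$ outside $W^s$. Inside, Gibbs' principle applied to $Q_1$ gives
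\[
\sum_{y\in W^s}e^{-\Lambda\|y\|_P-a(y)}\ge|W^s|\,e^{-D_Q-\Lambda\sigma_X-a(Q_1)}\ge(1-o(1))\,|W^s|\,e^{-\Lambda\sigma_X}.
\]
As a first consequence, $\sigma_X\le e^{o(\Lambda)}\phi_w$ and $\sigma_Y\le e^{o(\Lambda)}\phi_k$. We claim that in fact
\begin{equation}\label{eq:claim}
\sigma_X\le\phi_w+o(\phi),\qquad \sigma_Y\le\phi_k+o(\phi),\qquad a(Q_1)\ge-o(\phi).
\end{equation}

Suppose first that $\lim L/\Lambda'<1$. By \eqref{eq:phin}, $\phi\le e^{-c\Lambda}$ for some constant $c>0$. Then $\sigma_X$ and $\sigma_Y$ are exponentially small in $\Lambda$. By \eqref{eq:value} and $a(Q_1)\ge-\Lambda\phi$, so are $D_P$ and $D_Q$. Thus the extra factors in \eqref{eq:sx} and its counterpart are $1+o(1)$. The uniform distribution on $W^s$ has $\delta\ge0$, and hence $a\ge0$. Therefore $a(Q_1)\ge-\Lambda\phi\sqrt{D_Q}=-o(\phi)$.

Suppose instead that $\Lambda'=L+o(L)$. Then \eqref{eq:alow} gives the third bound in \eqref{eq:claim}, and \eqref{eq:phi} gives $\phi=e^{-o(L)}$. If $\lim k/m>0$, then \eqref{eq:phin} makes $\sigma_X$ exponentially small in $L$, so $\sigma_X=o(\phi)$. If $k/m\to0$, the same reasoning makes $\sigma_Y$ exponentially small. In this case
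\[
\nu(\bar x)\le2e^{\Lambda'q^{-s}}q^{-tw},\qquad \Lambda'q^{-s}\le\bigl(\tfrac12+o(1)\bigr)w\ln q.
\]
Lemma~\ref{lem:local}(ii) thus applies in dimension $w$ and gives $\E_\nu e^{\Lambda\delta_1}\to1$. This proves the first bound in \eqref{eq:claim}. The second follows by exchanging the players.

\paragraph{Step 7: the contradiction.}
If $w\ge1$, then \eqref{eq:phin} gives
\[
\phi_w+\phi_k\le\frac{q^w+q^k-2}{q^{w+k}-1}\,\phi\le\frac23\phi,
\]
where the last step is equivalent to $(2q^w-3)(2q^k-3)\ge1$. By \eqref{eq:value} and \eqref{eq:claim}, $\Psi\le(\frac23+o(1))\phi<\ln(1+\phi)=\ln Z$. This is a contradiction.

If $w=0$, then $Q_1$ is the point mass at zero, and $a(Q_1)\ge\frac34\Lambda(1-p)$. Since $\Lambda\to\infty$, the right side of \eqref{eq:value} is negative, again a contradiction. Hence \eqref{eq:key} holds for all sufficiently large $N$, and Lemma~\ref{lem:reduction} completes the proof.
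\end{proof}

\section{Conclusion}

With output at Bob and uniform inputs, interaction does not reduce the information needed to compute an inner product, at any error. Under average error the same is true for matrix multiplication, once Alice's input has more than an absolute constant number of bits. We expect that no size condition is needed, but the argument for $t\ge2$ is asymptotic and does not prove this. Also open are the exact matrix complexity under pointwise error, which Theorem~\ref{thm:second} gives up to $o(1)$, and the exact complexity when the transcript must determine the output.

\appendix
\section{The Pointwise Estimate}\label{sec:app}

\begin{proof}[Proof of the second bound in Lemma~\ref{lem:pointwise}]
We may assume $\lambda,\theta>0$. Put
\[
a=\frac{\theta+z}{1+z},\qquad w=1-a,\qquad \delta=e^{-\mu}=\frac{z(1-\theta)}{\theta+z},\qquad \sigma=1-\delta.
\]
Then $\theta=a\sigma$ and $z=a\delta/w$. Moreover,
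\[
e^\Phi=we^{\mu a}+ae^{-\mu w}=1+awK,\qquad K=\int_0^\mu e^{-uw}(e^u-1)\,du.
\]
The desired bound becomes
\[
\int_0^{\lambda\sigma}(e^{av}-1)\,dv\le K\bigl(w+a\delta(e^\lambda-\lambda)\bigr).
\]
With $I=e_2(\lambda\sigma)/e_2(\mu)$, it therefore suffices to prove
\begin{equation}\label{eq:two}
\int_0^{\lambda\sigma}(e^{av}-1)\,dv\le K(w+aI),\qquad I\le\delta(e^\lambda-\lambda).
\end{equation}

\paragraph{The first inequality.}
For fixed $u\ge0$, the function $e^{uw}(e^{av}-1)-a(e^v-1)$ is maximized at $v=u$. Its maximum is $we^u+a-e^{uw}\le we_2(u)$. Substitute $e_2(v)=Ie_2(u)$, which maps $[0,\mu]$ onto $[0,\lambda\sigma]$. Since $(e^v-1)\,dv=I(e^u-1)\,du$ and $Ie_2(u)\le e^v-1$, we get
\[
(e^{av}-1)\,dv\le e^{-uw}\Bigl(a+\frac{we_2(u)}{e^v-1}\Bigr)I(e^u-1)\,du\le(aI+w)\,e^{-uw}(e^u-1)\,du.
\]
Integration proves the first inequality in \eqref{eq:two}.

\paragraph{The second inequality.}
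Put $x=\lambda\delta$, $\kappa=\mu x$, $v=\lambda\sigma-\mu=x(e^\mu-1)-\mu$, and $r=1-e^{-v}$. Direct expansion gives
\[
\frac{\delta e_2(\mu)(e^\lambda-\lambda)-e_2(\lambda\sigma)}{\delta e^{\lambda\sigma}}
=e_2(\mu)e_2(x)-J,\qquad J=\kappa r-(v-r).
\]
Jensen's inequality applied to $e_2(x)=x^2\int_0^1(1-u)e^{ux}du$ gives $e_2(x)\ge\frac12x^2e^{x/3}$. It therefore suffices to show that
\[
J\le\tfrac14\kappa^2e^{(\mu+x)/3}.
\]
If $v\le0$, then $J\le0$, so assume $v>0$. Maximizing over $v$ gives $J\le\kappa-\ln(1+\kappa)\le\kappa^2/2$. This settles the case $\mu+x\ge3\ln2$.

The ratio $(\kappa-\ln(1+\kappa))/\kappa^2=\int_0^1u/(1+u\kappa)\,du$ decreases in $\kappa$. If $\kappa\ge1/2$, we thus have $J\le0.38\kappa^2$. In that case $\mu+x\ge\sqrt2$, and $\frac14e^{\sqrt2/3}>0.4$, which is enough.

It remains to treat $\kappa<1/2$ and $\mu+x<3\ln2$. From $v>0$ we get $\mu^2/(e^\mu-1)<\kappa<1/2$. The left side is log-concave in $\mu$ and exceeds $1/2$ at both $\mu=1$ and $\mu=3\ln2$. Hence $\mu<1$, and so $e_2(\mu)\le\frac34\mu^2$. We have $v=\kappa(1-y)$, where
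\[
y=\frac1x-\frac{e_2(\mu)}\mu\ge\sqrt3-\frac34(\mu+x)>0.
\]
Since $0\le r\le v\le\kappa$ and $v-r\ge r^2/2$, it follows that $J\le\kappa r-r^2/2\le\frac12\kappa^2(1-y^2)$. Finally, bounding each term below by a tangent line gives
\[
y^2+\frac12e^{(\mu+x)/3}\ge\frac49y-\frac4{81}+1+\frac{\mu+x}3-\ln2
\ge1+\frac{4\sqrt3}9-\frac4{81}-\ln2>1.
\]
This is the required bound on $J$.
\end{proof}

\end{document}
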